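\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}

\title{Greedy utility maximization in networks\\ with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a network where tasks of several types are irrevocably placed on resources, such as server pools or routes, and where performance is a concave function of the occupancies. We prove that placing each task where the marginal utility is largest is asymptotically optimal for all type-dependent service time distributions with a finite mean. In a fixed network with a smooth and strictly curved utility, the loss of aggregate utility stays bounded as the demand grows, at every load, and this order is sharp. For separable utilities, asymptotic optimality holds uniformly over networks of any size with locally bounded demand. The bounded loss follows from a deterministic stability theorem that allows adversarial arrivals and departures.
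\end{abstract}

\section{Introduction}

We study a network of resources that are shared by tasks of several types. Each task is placed when it arrives, using one of the options available to its type, and is never moved afterwards. Congestion does not prolong a task, but it lowers the quality that the task experiences. This effect is described by a concave utility function, as is natural for streaming sessions in server pools or flows in a data center.

Goldsztajn, Borst and van Leeuwaarden \cite{GBL} introduced the policy Join the Largest Marginal Utility (JLMU) for heterogeneous server pools. They proved that it attains a static upper bound to leading order as the number of pools grows, assuming that service times are exponential and that every task can use every pool. In the motivating applications, durations need not be exponential, and data locality restricts the choice of pools.

The exponential assumption has a dynamical meaning: an overloaded resource sheds tasks at a proportionally higher rate. With deterministic service times, the departures instead replay the past decisions of the dispatcher. The system is then a delayed feedback loop with a discontinuous controller, and one may fear that it sustains oscillations. We prove that the greedy policy remains optimal nevertheless.

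\subsection{Main contributions}

Let $r$ be the common scale of the demand and of the size of the resources, so that the aggregate utility is of order $r$. There are three main results.

Theorem \ref{thm:main} states that in a fixed network JLMU is within a \emph{constant} of the aggregate utility of every policy, including those that know the future and migrate tasks. Only finite means are required of the service times. No density, hazard rate, resource pooling or non-criticality condition is imposed. The result persists when the dispatcher receives only $O(r^{-1/2})$ messages per task.

Theorem \ref{thm:uniform} states that the loss per resource is $o(r)$ \emph{uniformly in the network}, provided that the demand that can reach each resource is $O(r)$. The numbers of resources and types may grow arbitrarily fast with $r$, and no symmetry or expansion property is needed.

Theorem \ref{thm:path} involves no probability. If the number of tasks of each type stays within $\eta$ of a constant and tasks do not stay forever, then the greedy policy brings the occupancies within $O(\eta)$ of the optimum exponentially fast, whoever chooses the departures.

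The starting observation is that replacing a departed task by a greedily placed task of the same type is an almost improving move. For Theorems \ref{thm:main} and \ref{thm:path}, we show that the errors of such moves do not accumulate, however many moves are made. Hence the occupancies are nearly constant during some period in which the tasks are renewed, and this forces them to be nearly optimal. Theorem \ref{thm:uniform} has an independent proof, which compares the marginal utilities with their own time shifts at many scales.

Our resources grow in size, whereas \cite{GBL} considers many pools of fixed size. Section \ref{sub:fixed} shows that this change is necessary: in the regime of \cite{GBL}, JLMU can be asymptotically suboptimal once there are two types. It also shows that a smoothed policy comes arbitrarily close to the upper bound in that regime, for general service times.

\subsection{Related work}

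Besides \cite{GBL}, the closest results are those of Alanyali and Hajek \cite{AH} on least load routing under compatibility constraints, and of Shafiee and Ghaderi \cite{SG} on routing flows along paths of least marginal cost. Both use our scaling, and prove optimality to leading order through fluid limits for exponential holding times. Zhang et al.\ \cite{Z} establish fluid optimality of a marginal rule in bipartite systems where the departure rates are functions of the current occupancies. We know of no earlier proof of optimality of the greedy rule in these networks for arbitrary holding time distributions.

Stolyar \cite{S} proves asymptotic optimality of greedy policies under packing constraints, a model that we do not cover. He works with exponential service times and discusses relaxations. The ideas of pairing a departure with an arrival, and of passing to a closed system by means of placeholders, appear in his paper. We use placeholders only in the analysis.

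Exact insensitivity to the service time distribution can be obtained by designing the routing to be reversible \cite{BJP}, which JLMU generally is not. Under unrestricted adversarial departures, greedy assignment can perform poorly \cite{ABK,BK}. Theorem \ref{thm:path} identifies restrictions on the adversary that exclude this.

Proposition \ref{prop:decrease} is modeled on an inequality of Kirchheim, Kopeck\'a and M\"uller \cite{KKM} for products of orthogonal projections. The fact that finitely many directions can prevent errors from accumulating appears in Meshulam's theorem on affine projections \cite{M}, and in the sensitivity bounds of Sharifnassab, Tsitsiklis and Golestani \cite{STG}. We need a version for inexact steps and non-quadratic functions, which we prove directly. The comparison with time shifts is borrowed from the stability theory of Zames and Falb \cite{ZF}.

\subsection{Outline of the paper}

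Section \ref{sec:model} gives the model and the upper bound. Section \ref{sec:policies} defines the policies and states their optimality, and Section \ref{sec:approx} states the deterministic theorem. The latter is proved in Sections \ref{sec:descent} and \ref{sec:transient}. Section \ref{sec:optimality} contains the proofs of the optimality theorems, and Section \ref{sec:applications} treats loss networks and pools of fixed size. Two routine lemmas are proved in Appendix \ref{app}.

\section{Problem formulation}
\label{sec:model}

This section describes the network and the static problem that serves as a benchmark.

\subsection{Basic notation}

There are $d$ resources and $K$ types. Type $k$ has a finite non-empty set of \emph{options} $A_k\subset\R^d$. Let $N_{ka}(t)$ be the number of tasks of type $k$ that hold option $a$ at time $t$, and put
\[
N_k(t):=\sum_{a\in A_k}N_{ka}(t),\qquad X(t):=\sum_{k=1}^K\sum_{a\in A_k}N_{ka}(t)\,a .
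\]
All processes are right-continuous. For server pools with compatibility constraints, $A_k$ consists of the unit vectors $e_i$ of the pools that type $k$ may use. For flow routing, it consists of incidence vectors of paths, multiplied by the bandwidth of the flow. We write $|\cdot|$ for the Euclidean norm and define
\[
h_k(p):=\max_{a\in A_k}\ip{p}{a},\qquad V:=\bigcup_{k=1}^K\{a-a':a,a'\in A_k\}.
\]
Let $b\ge1$ bound the norms of all options and of all elements of $V$.

In the system of scale $r\ge1$, tasks of type $k$ arrive as a Poisson process of rate $r\lambda_k>0$. Their service times are copies of a positive random variable $S_k$ with a finite mean, and all these primitives are independent. Set
\[
\bar G_k(s):=P(S_k>s),\qquad \rho_k:=\lambda_kE[S_k],\qquad \bar\rho:=\sum_k\rho_k .
\]
The tasks present at time zero have arbitrary options and finite residual times, independent of the later input, and their number has finite moments of all orders. The number of them still present at time $t$ then tends to zero in every $L^q$ with $q<\infty$.

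Throughout, $o(1)$ refers to $t\to\infty$ with the system fixed. Apart from the initial tasks, $N_k(t)$ is Poisson with mean $r\rho_k+o(1)$, and the departures of type $k$ form a Poisson process of intensity $r\lambda_kP(S_k\le t)$.

\subsection{Optimization problem}

The aggregate utility is $U_r(X):=r\,u(X/r)$, where $u:\R^d\to\R$ is concave and differentiable. An \emph{assignment} of a load vector $\rho\in[0,\infty)^K$ is an array $w_{ka}\ge0$ with $\sum_aw_{ka}=\rho_k$ for all $k$. Its occupancy is $x(w):=\sum_{k,a}w_{ka}a$, and these occupancies form a polytope $\calP(\rho)$. Let
\[
u^*:=\max_{x\in\calP(\rho)}u(x),
\]
let $x^*$ be a maximizer, and put $p^*:=\nabla u(x^*)$. The first-order condition says that $x(w)$ is a maximizer if and only if $w$ uses only options that maximize $\ip{\nabla u(x(w))}{\cdot}$ within their type. In particular, $\ip{p^*}{x^*}=\sum_k\rho_kh_k(p^*)$.

\subsection{Performance upper bound}

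The following standard bound is the counterpart of \cite[Theorem 1]{GBL}. It holds for any way of choosing the options, even with migration and knowledge of the future.

\begin{proposition}
\label{prop:upper}
Every policy satisfies $\limsup_{t\to\infty}E[U_r(X(t))]\le ru^*$. Suppose in addition that all options are among $e_1,\dots,e_d$, and that $u$ is $C^2$ near $x^*$ with a negative definite Hessian. Then there is $c>0$ such that the bound improves to $ru^*-c$ for all large $r$.
\end{proposition}

\begin{proof}
Since $\ip{p^*}{X}\le\sum_kN_kh_k(p^*)$, we have $E\ip{p^*}{X(t)-rx^*}\le o(1)$. The first claim follows from $u(x)\le u^*+\ip{p^*}{x-x^*}$. Under the additional assumptions, a positive multiple of $\min\{|x-x^*|^2,1\}$ can be subtracted from the right-hand side. Moreover, $|X-rx^*|\ge d^{-1/2}|\sum_kN_k-r\bar\rho|$. The central limit theorem for the Poisson distribution gives the second claim.
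\end{proof}

\section{Load balancing policies}
\label{sec:policies}

We first define JLMU and its approximate versions, and then state the optimality results.

\subsection{Join the Largest Marginal Utility}

JLMU gives a task of type $k$ that finds occupancy $X$ an option $a\in A_k$ that maximizes $U_r(X+a)$. It uses no information about arrival rates or service times. We allow any non-anticipating tie-breaking rule, meaning that the option depends only on the type and arrival time of the task, the past of the system, and independent randomization.

\begin{definition}
A family of non-anticipating policies indexed by $r$ is \emph{nearly greedy} if for each $R>0$ there is $c_R$ such that a task of type $k$ that finds $|X|\le Rr$ receives an option $a$ with
\[
\ip{\nabla u(X/r)}{a'-a}\le c_R\,r^{-1/2}\quad\text{for all}\quad a'\in A_k .
\]
\end{definition}

If $u$ is $C^2$, then JLMU is nearly greedy by Taylor's formula. The same is true if JLMU is applied to reported occupancies, where a resource sends a report only when its occupancy has moved by $\sqrt r$ since its previous report. This variant uses at most $2db/\sqrt r$ messages per task in the long run.

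\subsection{Asymptotic optimality}

The first theorem assumes that $u$ is $C^2$ and that
\begin{equation}
\label{eq:curv}
\ip{v}{\nabla^2u(x)v}<0\quad\text{whenever}\quad v\ne0\quad\text{and}\quad\ip{\nabla u(x)}{v}=0 .
\end{equation}
This holds if the Hessian is negative definite. It continues to hold if one then adds a coordinate in which the utility is linear with slope one, so options may also carry individual rewards or costs. Condition \eqref{eq:curv} implies that $e^{-u}$ has a positive definite Hessian, and hence that $x^*$ is unique.

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:curv}, and use JLMU or any other nearly greedy policy. For all arrival rates and all service time distributions with finite means, there is a constant $C$ such that the following statements hold for every $r\ge1$.
\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{t\to\infty}E\big[|X(t)-rx^*|^2\big]\le Cr$.
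\item[(b)] If $|u|$ grows at most polynomially, then $\displaystyle\liminf_{t\to\infty}E[U_r(X(t))]\ge ru^*-C$.
\end{enumerate}
\end{theorem}

In particular, these bounds hold in every stationary regime. By Proposition \ref{prop:upper}, the constant in (b) cannot in general be replaced by a quantity that vanishes as $r\to\infty$.

The constant in Theorem \ref{thm:main} depends on the network and on the distributions. For a bound that is uniform in the network, suppose that $u(x)=\sum_iu_i(x_i)$, where each $u_i$ is concave, $|u_i'|\le1$ and $u_i'$ is $1$-Lipschitz. Strict concavity is not needed. Suppose that every option has non-negative entries with sum at most one. Define $b_k\in\R^d$ by $b_k(i):=\max_{a\in A_k}a_i$, and assume that
\begin{equation}
\label{eq:local}
\sum_k\lambda_k\le d\qquad\text{and}\qquad\sum_k\lambda_kb_k(i)\le1\quad\text{for all}\quad i .
\end{equation}
For server pools, the second condition bounds the arrival rate of the tasks that are compatible with a given pool. The constants equal to one only fix the units of time, size and utility.

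\begin{theorem}
\label{thm:uniform}
There is an absolute constant $C$ such that, under the assumptions of the preceding paragraph, JLMU satisfies
\[
\limsup_{t\to\infty}\frac1t\int_0^t\frac{ru^*-E[U_r(X(s))]}{rd}\,ds\le\frac{CT^2}{\sqrt{\log r}}+\frac2d\sum_k\lambda_kE\big[(S_k-T)^+\big]
\]
for all $d$, $K$, $r\ge2$ and $T\ge1$.
\end{theorem}

Thus the normalized loss vanishes along every sequence of such networks with $r\to\infty$ and uniformly integrable service times. We do not claim that the logarithmic rate is sharp.

\section{Approximation theorem}
\label{sec:approx}

This section and the next two are deterministic. The arrivals and departures form an arbitrary locally finite sequence, in which no arrival coincides with another event.

It is convenient to minimize a cost. Call $F:\R^d\to\R$ \emph{$\kappa$-regular} if it is $C^2$ and all eigenvalues of its Hessian lie in $[1,\kappa]$. An arrival of type $k$ at time $t$ is \emph{$\eta$-greedy} if its option $a$ satisfies
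\[
\ip{\nabla F(X(t^-))}{a-a'}\le\eta\quad\text{for all}\quad a'\in A_k .
\]
Minimizing $F(X(t^-)+a)$ is $\eta$-greedy for $\eta\ge\kappa b^2/2$. Denote by $x_\rho$ the minimizer of $F$ on $\calP(\rho)$.

\begin{theorem}
\label{thm:path}
There is a constant $C$, depending only on the option sets and on $\kappa$, with the following property. Let $F$ be $\kappa$-regular, $\rho\in[0,\infty)^K$, $\eta\ge1$ and $T>0$. Suppose that
\begin{enumerate}
\item[(i)] $|N_k(t)-\rho_k|\le\eta$ for all $k$ and $t$;
\item[(ii)] all arrivals are $\eta$-greedy;
\item[(iii)] for each $t\ge T$, at most $\eta$ tasks are present at both $t-T$ and $t$.
\end{enumerate}
Then $|X(t)-x_\rho|\le C\eta+C\,2^{-t/(CT)}|X(0)-x_\rho|$ for all $t\ge0$.
\end{theorem}

\section{Descent paths}
\label{sec:descent}

Here we develop the geometric estimates behind Theorem \ref{thm:path}. In this section and the next, $F$ is $\kappa$-regular and $\eta\ge1$. The positive constants $c$ and $C$ may change from line to line, but depend only on the option sets and on $\kappa$.

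\begin{definition}
A finite sequence $y_0,\dots,y_J$ in $\R^d$ is an \emph{$\eta$-descent path} if each step $v_j:=y_{j+1}-y_j$ belongs to $V$ and satisfies $\ip{\nabla F(y_j)}{v_j}\le\eta$.
\end{definition}

Note that $0\in V$, and that each single step may increase $F$.

\subsection{Decrease of the cost}

The key estimate has an error term that does not depend on the number of steps.

\begin{proposition}
\label{prop:decrease}
Every $\eta$-descent path satisfies
\[
F(y_J)\le F(y_0)-c\,|y_J-y_0|^2+C\eta^2 .
\]
\end{proposition}

The first tool perturbs a gradient so that each direction in $V$ is either flat or steep.

\begin{lemma}
\label{lem:round}
For each $B\ge1$ there is $L=L(V,B)\ge1$ with the following property. For all $p\in\R^d$ and $\eta>0$, there are $q\in\R^d$ and $\theta\in[\eta,L\eta]$ such that $|q-p|\le\theta$ and
\begin{equation}
\label{eq:gap}
\ip qv=0\quad\text{or}\quad|\ip qv|>B\theta\qquad\text{for each}\quad v\in V .
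\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma>0$ be a lower bound for the non-zero distances from elements of $V$ to subspaces spanned by subsets of $V$. Start from $(q,\theta)=(p,\eta)$. If some $v$ violates \eqref{eq:gap}, let $v'$ be its component orthogonal to the span of $V\cap q^\perp$. Then $|v'|\ge\gamma$. Replace $q$ by $q-\ip qv\,v'/|v'|^2$ and $\theta$ by $(1+B/\gamma)\theta$. This preserves $|q-p|\le\theta$ and strictly enlarges the span of $V\cap q^\perp$. Hence the procedure stops after at most $d$ rounds.
\end{proof}

Let $\Pi_S$ be the orthogonal projection onto a subspace $S$. We will prove the following statement by induction on $n$.

\begin{quote}
$(H_n)$ There is $C_n$ such that, for all $\eta\ge1$, if the steps of an $\eta$-descent path lie in a subspace $S$ with $\dim S\le n$ and $|\Pi_S\nabla F(y_0)|\le\eta$, then $|y_j-y_0|\le C_n\eta$ for all $j$.
\end{quote}

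Assuming $(H_n)$, set
\[
D:=2b+C_n(1+2\kappa b^2),\qquad B:=1+b+b\kappa D+D+\kappa D^2,\qquad L:=L(V,B).
\]
Given an $\eta$-descent path, apply Lemma \ref{lem:round} to $p=\nabla F(y_0)$, and call a step $v$ \emph{steep} if $\ip qv\ne0$. The \emph{first stage} is the initial segment of the path that ends with the $\lceil\theta\rceil$th steep step. If such a step exists, the stage is \emph{complete}; otherwise the stage is the entire path.

\begin{lemma}
\label{lem:stage}
Assume $(H_n)$, and suppose that the steps that are not steep span a subspace of dimension at most $n$. During the first stage,
\[
|y_j-y_0|\le D\theta,\qquad F(y_j)-F(y_0)\le B\theta^2,
\]
and every steep step satisfies $\ip qv<-B\theta$. If the stage is complete, then $F$ decreases over it by at least $\theta^2$.
\end{lemma}

\begin{proof}
Replace the steep steps of the stage by zero, and call the resulting path $z_j$, with $z_0=y_0$. There are at most $2\theta$ such steps, so $|z_j-y_j|\le2b\theta$. Thus $z$ is a $(1+2\kappa b^2)\theta$-descent path. Its steps span a subspace $S\subset q^\perp$, so $|\Pi_S\nabla F(y_0)|\le\theta$. Now $(H_n)$ gives $|y_j-y_0|\le D\theta$.

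It follows that $|\nabla F(y_j)-q|\le(1+\kappa D)\theta$, and hence
\[
\ip q{v_j}\le\eta+b(1+\kappa D)\theta\le B\theta .
\]
By \eqref{eq:gap}, a steep step therefore has $\ip q{v_j}<-B\theta$. If $\nu$ of the first $j$ steps are steep, then
\[
F(y_j)-F(y_0)\le\ip q{y_j-y_0}+D\theta^2+\tfrac12\kappa D^2\theta^2\le-B\theta\nu+(B-1)\theta^2 .
\]
At the end of a complete stage $\nu\ge\theta$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decrease}]
Statement $(H_0)$ is trivial. Assume $(H_n)$ and take a path as in $(H_{n+1})$. Let $\bar y$ minimize $F$ on $y_0+S$. For $y\in y_0+S$,
\begin{equation}
\label{eq:strong}
|y-\bar y|\le|\Pi_S\nabla F(y)|,\qquad\tfrac12|y-\bar y|^2\le F(y)-F(\bar y)\le\tfrac\kappa2|y-\bar y|^2 .
\end{equation}
Cut the path into consecutive pieces as follows. A piece that starts within distance $L\eta$ of $\bar y$ consists of one step. A piece that starts at any other point $y$ is the first stage of the remaining path. In the second case $|\Pi_S\nabla F(y)|>L\eta\ge\theta$, so $\Pi_Sq\ne0$. Hence $\dim(S\cap q^\perp)\le n$, and Lemma \ref{lem:stage} applies.

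We have $|y_0-\bar y|\le\eta$, a piece of the first kind ends within $(L+b)\eta$ of $\bar y$, and a complete stage lowers $F$. Only the last piece can be an incomplete stage. Consequently, every piece starts at a point where $F-F(\bar y)\le\kappa(L+b)^2\eta^2/2$. By \eqref{eq:strong}, such a point lies within $\sqrt\kappa(L+b)\eta$ of $\bar y$. Each piece stays within $DL\eta$ of its starting point, which proves $(H_{n+1})$.

Now take $n=d$, so that Lemma \ref{lem:stage} always applies, and cut an arbitrary $\eta$-descent path into successive stages. If $\nu$ of them are complete, then
\[
|y_J-y_0|\le(\nu+1)DL\eta,\qquad F(y_J)-F(y_0)\le-\nu\eta^2+BL^2\eta^2 .
\]
With $c_1:=1/(DL)$ and $c_2:=1+BL^2$, this yields
\[
F(y_J)-F(y_0)\le-c_1\eta|y_J-y_0|+c_2\eta^2 .
\]
The path remains a descent path when $\eta$ is increased. If $c_1|y_J-y_0|/(2c_2)\ge\eta$, we use this value in place of $\eta$ and obtain the bound $-c_1^2|y_J-y_0|^2/(4c_2)$. Otherwise $|y_J-y_0|\le C\eta$, and the claim is immediate.
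\end{proof}

\subsection{Paths within the feasible set}

The gradient at a constrained minimizer may be very large, so a point can be near the minimizer and still have a much higher cost. The next result is expressed in terms of distances only.

\begin{proposition}
\label{prop:osc}
Let $y_0,\dots,y_J$ be an $\eta$-descent path contained in $\calP(\rho)$, and put $\delta:=|y_0-x_\rho|+\eta$. Then $|y_j-y_0|\le C\delta$ for all $j$. Moreover, for all $M\ge1$ and all indices $i_1\le j_1\le\dots\le i_M\le j_M$,
\[
\sum_{m=1}^M|y_{j_m}-y_{i_m}|^2\le C(\delta^2+M\eta^2).
\]
\end{proposition}

\begin{proof}
Linear functionals have finitely many sign patterns on $V$. Hence there is a constant $Q$ such that every $q$ has the same signs on $V$ as some $\hat q$ with $|\hat q|\le Q$ whose non-zero values on $V$ have modulus at least one.

Regard the path as a $(Q+1)\delta$-descent path, and consider its first stage for $n=d$. Here $(Q+1)\delta\le\theta\le C\delta$ and $|q-\nabla F(x_\rho)|\le(1+\kappa)\theta$. Write $x_\rho=x(w)$ for an assignment $w$ of $\rho$. If $w_{ka}>0$ and $a'\in A_k$, then $\ip{\nabla F(x_\rho)}{a-a'}\le0$, and so
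\[
\ip q{a-a'}\le b(1+\kappa)\theta\le B\theta .
\]
By \eqref{eq:gap}, $\ip q{a-a'}\le0$, and the same holds for $\hat q$. Thus $x_\rho$ minimizes $\ip{\hat q}{\cdot}$ on $\calP(\rho)$.

During the stage, each steep step lowers $\ip{\hat q}{y_j}$ by at least one, and the other steps leave it unchanged. The number of steep steps is therefore at most $\ip{\hat q}{y_0-x_\rho}\le Q\delta<\theta$. Hence the first stage is the entire path, and $|y_j-y_0|\le D\theta\le C\delta$.

For the second claim, consider the $\kappa$-regular function
\[
\tilde F(y):=F(y)-\ip qy+B\theta\ip{\hat q}y .
\]
A step that is not steep has the same slope for $\tilde F$ as for $F$. A steep step satisfies
\[
\ip{\nabla\tilde F(y_j)}{v_j}\le b(1+\kappa D)\theta-B\theta\le0 .
\]
So the path is an $\eta$-descent path for $\tilde F$, with the original value of $\eta$. Also,
\[
\tilde F(y_0)-\tilde F(y_J)\le|\nabla\tilde F(y_0)|\,|y_J-y_0|\le(1+BQ)D\theta^2\le C\delta^2 .
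\]
The given indices cut the path into $2M+1$ pieces. Apply Proposition \ref{prop:decrease} to $\tilde F$ on each piece and add the inequalities.
\end{proof}

\section{Transient behavior of greedy policies}
\label{sec:transient}

In this section we prove Theorem \ref{thm:path}. We establish a slightly stronger statement, needed for unbounded service times, in which old tasks are harmless as long as they fit within an optimal assignment.

\subsection{Approximate optimality conditions}

\begin{lemma}
\label{lem:error}
Let $w$ be an assignment of $\rho$ with $x(w)=x_\rho$. Let $z$ and $o$ be non-negative arrays, and put $x:=\sum_{k,a}(z_{ka}+o_{ka})a$. Suppose that
\[
\max_k\Big|\sum_a(z_{ka}+o_{ka})-\rho_k\Big|\le\eta,\qquad\sum_{k,a}(o_{ka}-w_{ka})^+\le\eta,
\]
and that $\ip{\nabla F(x)}{a-a'}\le\eta$ whenever $z_{ka}>0$ and $a'\in A_k$. Then $|x-x_\rho|\le C\eta$.
\end{lemma}

\begin{proof}
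Apply Lemma \ref{lem:round} to $\nabla F(x)$ with $B=1+b$. By \eqref{eq:gap}, each option with $z_{ka}>0$ minimizes $\ip q\cdot$ on $A_k$.

Let $o'$ be the entrywise minimum of $o$ and $w$. By removing mass from $z$, or adding mass on a minimizer of $\ip q\cdot$, we obtain an array $z'\ge0$ that is supported on such minimizers and for which $z'+o'$ is an assignment of $\rho$. The mass changed is at most $2\eta$ per type. Hence $x':=x(z'+o')$ satisfies $|x'-x|\le C\eta$.

The non-negative array $w-o'$ has the same total mass per type as $z'$, so $\ip q{x'-x_\rho}\le0$. On the other hand, $\ip{\nabla F(x_\rho)}{x'-x_\rho}\ge0$ because $x'\in\calP(\rho)$. Therefore,
\[
|x'-x_\rho|^2\le\ip{\nabla F(x')-\nabla F(x_\rho)}{x'-x_\rho}\le\ip{\nabla F(x')-q}{x'-x_\rho}\le C\eta|x'-x_\rho| .\qedhere
\]
\end{proof}

\subsection{Proof of the approximation theorem}

Given $T>0$, call a task \emph{old} at time $t$ if it is present at both $t-T$ and $t$. Let $O_{ka}(t)$ count the old tasks of type $k$ with option $a$.

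\begin{proposition}
\label{prop:block}
There is an integer $M$, depending only on the option sets and on $\kappa$, with the following property. Let $t_m:=t_0+mT$, and suppose that conditions (i) and (ii) of Theorem \ref{thm:path} hold on $[t_0,t_M]$ and $(t_0,t_M]$, respectively. Then
\begin{equation}
\label{eq:stable}
|X(t)-x_\rho|\le C\big(|X(s)-x_\rho|+\eta\big)\quad\text{for}\quad t_0\le s\le t\le t_M .
\end{equation}
Suppose also that $\sum_{k,a}(O_{ka}(t_m)-w_{ka})^+\le\eta$ for $1\le m\le M$, where $w$ is an assignment of $\rho$ with $x(w)=x_\rho$. Then
\begin{equation}
\label{eq:contract}
|X(t_M)-x_\rho|\le\tfrac12|X(t_0)-x_\rho|+C\eta .
\end{equation}
\end{proposition}

\begin{proof}
We choose $M$ at the end; none of the constants below depends on it.

Create $n_k:=\lfloor\rho_k+\eta\rfloor$ placeholders for type $k$, each labeled with an element of $A_k$. At time $t_0$, each task occupies a placeholder labeled with its option, and the vacant placeholders have arbitrary labels. A departing task vacates its placeholder and leaves the label in place. An arriving task takes a vacant placeholder of its type, which exists by (i), and overwrites the label with its own option.

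Let $Y(t)\in\calP(n)$ be the sum of all the labels. At most $2\eta$ placeholders per type are vacant, so $|Y-X|\le C\eta$. The process $Y$ changes only at arrivals, by $a-a'$, where $a$ is the new option and $a'$ is the overwritten label. By (ii), its successive values form a $C\eta$-descent path. Furthermore, Lemma \ref{lem:error}, with $o=0$ and $z$ an optimal assignment of $n$, gives $|x_n-x_\rho|\le C\eta$. Thus \eqref{eq:stable} follows from the first claim of Proposition \ref{prop:osc}.

Let $D_m$ be the diameter of $\{X(t):t_{m-1}\le t\le t_m\}$. The second claim of that proposition gives $\sum_mD_m^2\le C(|X(t_0)-x_\rho|^2+M\eta^2)$. Hence there is an $m$ with
\[
D_m\le C\big(M^{-1/2}|X(t_0)-x_\rho|+\eta\big).
\]
A task that is present but not old at $t_m$ arrived in $(t_{m-1},t_m]$. Its option $a$ therefore satisfies $\ip{\nabla F(X(t_m))}{a-a'}\le\eta+\kappa bD_m$ for all options $a'$ of its type. Let $z$ count these tasks and let $o=O(t_m)$. Lemma \ref{lem:error} yields $|X(t_m)-x_\rho|\le C(D_m+\eta)$, and then \eqref{eq:stable} gives
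\[
|X(t_M)-x_\rho|\le C\big(M^{-1/2}|X(t_0)-x_\rho|+\eta\big).
\]
Taking $M\ge4C^2$ proves \eqref{eq:contract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
By (iii), inequality \eqref{eq:contract} applies on each interval $[jMT,(j+1)MT]$. Iterating it gives $|X(jMT)-x_\rho|\le2^{-j}|X(0)-x_\rho|+2C\eta$. The intermediate times are covered by \eqref{eq:stable}.
\end{proof}

\section{Asymptotic optimality}
\label{sec:optimality}

We return to the stochastic model. Section \ref{sub:main} proves Theorem \ref{thm:main}, and Section \ref{sub:uniform} proves Theorem \ref{thm:uniform}.

\subsection{Proof of the bounded loss}
\label{sub:main}

Here $\|\cdot\|_2$ is the $L^2$ norm of a random variable. Constants $C$ may depend on the model and on the numbers $c_R$, but not on $r$ or $T$. Constants $C_T$ may also depend on $T$. Define
\[
\ell:=\limsup_{t\to\infty}\|X(t)-rx^*\|_2,
\]
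which is finite because $|X|\le b\sum_kN_k$.

Among the assignments of $\rho$ with occupancy $x^*$, choose one, $w$, whose support contains the supports of all the others. Such an assignment is obtained by averaging. Put
\[
Z(t):=\sum_{k,a}\big(O_{ka}(t)-rw_{ka}\big)^+ .
\]
For fixed $T$, the number of old tasks may be of order $r$. The next lemma shows that few of them stand in the way of optimality.

\begin{lemma}
\label{lem:old}
There is a function $\varepsilon(T)\to0$, independent of $r$, such that for all sufficiently large $T$ and all $r\ge1$,
\[
\limsup_{t\to\infty}\|Z(t)\|_2\le\varepsilon(T)\,\ell+C\sqrt r .
\]
\end{lemma}

\begin{proof}
Call a task of type $k$ with option $a$ \emph{misplaced} if $w_{ka}=0$. Let $W(t)$ count the misplaced tasks that are present at time $t$, and let $W_T(t)$ count those that are also old.

Hoffman's bound \cite{H} states that if the polyhedron $\{z\ge0:Az=y\}$ is non-empty, then its distance from any $z\ge0$ is at most $C_A|Az-y|$. Apply this to the optimal assignments, which all vanish off the support of $w$, and to $z_{ka}=N_{ka}(t)/r$. We obtain $W\le C(|X-rx^*|+\sum_k|N_k-r\rho_k|)$, so
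\begin{equation}
\label{eq:W}
\limsup_{t\to\infty}\|W(t)\|_2\le C(\ell+\sqrt r).
\end{equation}

Let task $j$ have arrival time $\tau_j$, type $k_j$ and service time $\sigma_j$. For a fixed interval $\mathcal J\subset(0,t]$, consider
\begin{equation}
\label{eq:mart}
\sum_j\mathbf 1\{\tau_j\in\mathcal J,\ j\text{ misplaced}\}\big(\mathbf 1\{\sigma_j>t-\tau_j\}-\bar G_{k_j}(t-\tau_j)\big).
\end{equation}
Condition on the initial state, the arrival times, the types and the randomization, and reveal the service times in order of arrival. The option of task $j$ is determined before $\sigma_j$ is revealed, so the summands are martingale differences. The second moment of \eqref{eq:mart} is thus at most $E\sum_{\tau_j\le t}\bar G_{k_j}(t-\tau_j)\le r\bar\rho$.

Choose $s_0>0$ with $\bar G_k(s_0)\ge1/2$ for all $k$. Let $I(t)$ count the misplaced arrivals in $(t-s_0,t]\cap(0,\infty)$. Using \eqref{eq:mart} for this interval gives
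\[
\|I(t)\|_2\le2\|W(t)\|_2+C\sqrt r .
\]
Using it for $(0,t-T]$, and writing $\bar G:=\max_k\bar G_k$, gives
\[
\|W_T(t)\|_2\le\sum_{i\ge0}\bar G(T+is_0)\,\|I(t-T-is_0)\|_2+C\sqrt r+o(1).
\]
The sum $\sum_i\bar G(T+is_0)$ is finite and vanishes as $T\to\infty$, because the service times have finite means. Since $\|I(t)\|_2$ is bounded in $t$, we conclude from \eqref{eq:W} that $W_T$ satisfies the bound claimed for $Z$.

Finally, let $w_{\min}$ be the smallest positive entry of $w$, and let $\bar O(t)$ be the total number of old tasks. Then $Z\le W_T+(\bar O-rw_{\min})^+$. Apart from the initial tasks, $\bar O(t)$ is Poisson with mean at most $r\sum_k\lambda_kE[(S_k-T)^+]$, which is below $rw_{\min}$ for large $T$. The second term therefore has norm at most $\sqrt{rw_{\min}}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R:=b(\bar\rho+K)$. By Lemma \ref{lem:extend}, for some $\kappa$ there is a $\kappa$-regular function $f$ that equals a positive multiple of $e^{-u}$ on the ball $\{|x|\le R\}$. This ball contains $\calP(\rho)$. Hence $F(X):=r^2f(X/r)$ is $\kappa$-regular, and its minimizer on $\calP(r\rho)$ is $rx^*$.

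Take $M$ from Proposition \ref{prop:block} and define
\[
\xi(t):=\sup_{t\le s\le t+MT}\max_k|N_k(s)-r\rho_k| .
\]
Doob's inequality, applied separately to the Poisson arrival and departure processes, shows that $\limsup_{t\to\infty}\|\xi(t)\|_2\le C_T\sqrt r$.

If $\xi(t)\le r$, then $|X|\le Rr$ on $[t,t+MT]$. On this ball, $\nabla F(X)$ is $-r\nabla u(X/r)$ times a bounded positive factor, so the arrivals in $(t,t+MT]$ are $C\sqrt r$-greedy. If $\xi(t)>r$, then $|\nabla F(X)|\le C(r+|X|)\le C\xi(t)$ on the interval, so the arrivals are $C\xi(t)$-greedy whatever their options. In both cases Proposition \ref{prop:block} applies, with load $r\rho$, assignment $rw$ and
\[
\eta=C\big(\xi(t)+\sqrt r\big)+\sum_{m=1}^MZ(t+mT).
\]
Take norms in \eqref{eq:contract}, let $t\to\infty$, and use Lemma \ref{lem:old}. This gives
\[
\ell\le\tfrac12\ell+CM\varepsilon(T)\,\ell+C_T\sqrt r .
\]
Neither $C$ nor $M$ depends on $T$. Fixing $T$ with $CM\varepsilon(T)\le1/4$ proves (a).

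For (b), fix $\epsilon>0$, and let $\Lambda_\epsilon(t)$ count the tasks present at time $t$ that found $|X-rx^*|\ge\epsilon r$ on arrival. Since arrivals are Poisson and the policy is non-anticipating,
\[
E[\Lambda_\epsilon(t)]=\sum_kr\lambda_k\int_0^t\bar G_k(t-s)\,P\big(|X(s)-rx^*|\ge\epsilon r\big)\,ds .
\]
By (a) and Chebyshev's inequality,
\begin{equation}
\label{eq:rare}
\limsup_{t\to\infty}E[\Lambda_\epsilon(t)]\le C/\epsilon^2 .
\end{equation}
By continuity of $\nabla u$, there is $\epsilon>0$ such that, for large $r$, an option with $\ip{p^*}a<h_k(p^*)$ is chosen only when $|X-rx^*|\ge\epsilon r$. Consequently,
\begin{equation}
\label{eq:linear}
E\ip{p^*}{rx^*-X(t)}=\sum_{k,a}E[N_{ka}(t)]\big(h_k(p^*)-\ip{p^*}a\big)+o(1)\le C+o(1).
\end{equation}
For bounded $r$ the last inequality is trivial.

Let $n\ge2$ be an exponent that bounds the growth of $|u|$, and let $\bar N:=\sum_kN_k$. Then
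\[
u^*-u(X/r)\le\ip{p^*}{x^*-X/r}+C|X/r-x^*|^2+C|\bar N/r-\bar\rho|^n .
\]
For $|X|\le Rr$ this is Taylor's formula. For $|X|>Rr$ it follows from $|X|\le b\bar N$ and $\bar N/r-\bar\rho\ge1$. As $t\to\infty$, each of the three terms has expectation at most $C/r+o(1)$, by \eqref{eq:linear}, part (a) and the moments of the Poisson distribution, respectively. Multiplying by $r$ proves (b).
\end{proof}

\begin{remark}
The streaming utilities $u_i(x)=x\log(c_i/x)$ of \cite{GBL} are singular at zero, but the conclusions of Theorem \ref{thm:main} hold for them as well. Assume that each pool is compatible with some type. If JLMU prefers pool $i$ to pool $j$, then $X_i/c_i\le(X_j+1)/c_j$. Hence JLMU is nearly greedy for $-\sum_ix_i^2/c_i$, and (a) applies. The maximizer of this quadratic has positive coordinates, and at that point the two gradients rank the pools in the same order. So it also maximizes $u$, and \eqref{eq:linear} holds. The remainder of the proof of (b) needs only smoothness near $x^*$ and a polynomial bound on $|u|$ in the orthant.
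\end{remark}

\subsection{Proof of the uniform bound}
\label{sub:uniform}

We now adopt the assumptions of Theorem \ref{thm:uniform}. All constants in this subsection are absolute.

\subsubsection{Time averages}

Let $\tau:=r^{-1/4}$ and $x(t):=X(t)/r$. Since the $u_i'$ are $1$-Lipschitz, the option $a$ chosen by JLMU for a task of type $k$ at time $t$ satisfies
\begin{equation}
\label{eq:tol}
h_k\big(\nabla u(x(t^-))\big)-\ip{\nabla u(x(t^-))}a\le\frac1{2r}\le\tau .
\end{equation}
Choose times $t_j\to\infty$ that realize the upper limit in the theorem. For processes with bounded first moments, define
\[
\calM[Z]:=\lim_j\frac1{d\,t_j}\int_0^{t_j}E[Z(t)]\,dt,
\]
with the limit taken along a fixed free ultrafilter. This functional is linear and positive. It is invariant under the shifts $Z_s:=Z(\cdot+s)$, where processes are extended to negative times by their initial values. For vector processes with bounded second moments, write $(Y,Z):=\calM[\ip YZ]$ and $\|Y\|:=(Y,Y)^{1/2}$.

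Let $\alpha(t)$ and $\beta(t)$ be the sums of the options of the tasks that arrive and depart, respectively, in $(t,t+\tau]$, divided by $r\tau$. Let $\gamma(t)$ be the sum of the vectors $b_k$ over all these arrivals and departures, also divided by $r\tau$. Thus $0\le\alpha,\beta\le\gamma$ coordinatewise. Apart from the initial tasks, the arrival and departure parts of each coordinate of $\gamma$ have mean at most one and variance at most $1/(r\tau)\le1$, by \eqref{eq:local}. Hence $\|\alpha\|,\|\beta\|\le\|\gamma\|\le3$.

Define the smoothed occupancy and marginal utilities by
\[
\bar x(t):=\frac1\tau\int_t^{t+\tau}x(s)\,ds,\qquad p(t):=\nabla u(\bar x(t))\in[-1,1]^d .
\]
Then $\bar x'=\alpha-\beta$ almost everywhere, and so $\|p_s-p\|\le3|s|$. Moreover,
\begin{equation}
\label{eq:window}
|u_i'(x_i(s))-u_i'(\bar x_i(t))|\le|x_i(s)-\bar x_i(t)|\le\tau\gamma_i(t)\quad\text{for}\quad s\in[t,t+\tau].
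\end{equation}

\begin{lemma}
\label{lem:shift}
For all $s\in\R$ and $\zeta\in\{\alpha,\beta\}$,
\[
|(p_s-p,\zeta)|\le3\|p_s+p_{-s}-2p\|+C\tau .
\]
\end{lemma}

\begin{proof}
Let $H:=\sum_k\lambda_kh_k$. Let $\hat H_t$ be the sum of the functions $h_k$ over the arrivals in $(t,t+\tau]$, divided by $r\tau$. Lemma \ref{lem:poisson} gives
\[
\calM\Big[\sup_{[-1,1]^d}|\hat H_t-H|\Big]\le C(r\tau)^{-1/3}=C\tau .
\]
The same bound holds for the departures, whose intensities converge to $r\lambda_k$. Since $\ip qa\le h_k(q)$ for $a\in A_k$, shift invariance yields
\begin{equation}
\label{eq:up}
(p_s,\zeta)\le\calM[H(p_s)]+C\tau=\calM[H(p)]+C\tau .
\end{equation}

By \eqref{eq:tol} and \eqref{eq:window}, an arrival of type $k$ in $(t,t+\tau]$ with option $a$ satisfies
\begin{equation}
\label{eq:regret}
h_k(p(t))-\ip{p(t)}a\le\tau+2\tau\ip{\gamma(t)}{b_k}.
\end{equation}
Summing over these arrivals and using \eqref{eq:local} gives $(p,\alpha)\ge\calM[H(p)]-C\tau$.

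The process $u(\bar x(t))$ has a bounded mean and derivative $\ip p{\alpha-\beta}$, so $(p,\beta)=(p,\alpha)$. Together with \eqref{eq:up}, this proves $(p_s-p,\zeta)\le C\tau$ for all real $s$. The lower bound follows from
\[
(p_s-p,\zeta)=(p_s+p_{-s}-2p,\zeta)-(p_{-s}-p,\zeta).\qedhere
\]
\end{proof}

\subsubsection{Slow variation of the marginal utilities}

Lemma \ref{lem:shift} controls first differences of $p$ by second differences. The latter cannot be large at many scales, which leads to the next estimate.

\begin{lemma}
\label{lem:slow}
For all $h\ge0$, we have $\|p_h-p\|\le C(1+h)/\sqrt{\log r}$.
\end{lemma}

\begin{proof}
For $s>0$ put $e(s):=\|p_s-p\|^2/s^2\le9$. The parallelogram identity and shift invariance give
\begin{equation}
\label{eq:par}
\|p_s+p_{-s}-2p\|^2=4s^2\big(e(s)-e(2s)\big).
\end{equation}
Each $u_i'$ is non-increasing and $1$-Lipschitz, so
\[
h^2e(h)\le-(p_h-p,\bar x_h-\bar x)=-\int_0^h(p_{h-s}-p_{-s},\alpha-\beta)\,ds .
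\]
The limit defining $\calM$ commutes with this integral, because $s\mapsto E\ip{p(t+s)}{\alpha(t)-\beta(t)}$ is Lipschitz uniformly in $t$.

Let $\bar e(h):=h^{-1}\int_0^he(s)\,ds$. By \eqref{eq:par}, $\bar e(2h)\le\bar e(h)\le9$. Lemma \ref{lem:shift}, \eqref{eq:par} and the Cauchy--Schwarz inequality give
\[
e(h)\le\frac{C\tau}h+\frac Ch\int_0^h\sqrt{e(s)-e(2s)}\,ds,\qquad\frac1h\int_0^h\sqrt{e(s)-e(2s)}\,ds\le\sqrt{\bar e(h)-\bar e(2h)} .
\]
Hence $e\le C\tau/h+C\sqrt{\bar e(2h)-\bar e(4h)}$ on $[h,2h]$. The average of $e$ over this interval is $\bar e(2h)-[\bar e(h)-\bar e(2h)]$. Since $\bar e\le9$, we conclude that
\begin{equation}
\label{eq:rec}
\bar e(4h)\le\frac{C\tau}h+C\sqrt{\bar e(h)-\bar e(4h)} .
\end{equation}

Set $g_j:=\bar e(4^j\tau^{1/2})$, and let $J$ be the largest integer with $4^J\tau^{1/2}\le\tau^{1/4}$. Then $J+1\ge c\log r$. We claim that $g_J\le C/\log r$. This is clear if $g_J\le2C\tau^{1/2}$, with $C$ as in \eqref{eq:rec}. Otherwise, since $g_j$ is non-increasing, \eqref{eq:rec} gives $g_j-g_{j+1}\ge cg_{j+1}^2$ for all $j<J$. Thus $1/g_{j+1}-1/g_j$ is at least $c/2$ if $g_j\le2g_{j+1}$, and at least $1/18$ if $g_j>2g_{j+1}$. Summing and using $g_0\le9$ proves the claim.

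Hence $e(s)\le C/\log r$ for some $s\in(0,\tau^{1/4}]$. Splitting $[0,h]$ into intervals of length $s$ and a remainder gives $\|p_h-p\|\le h\sqrt{e(s)}+3s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $\psi(T):=d^{-1}\sum_k\lambda_kE[(S_k-T)^+]$. This function is non-increasing, so we may round $T$ up to a multiple of $\tau$. By concavity at $\bar x(t)$ and \eqref{eq:window},
\[
u^*-u(x(t))\le\sum_k\rho_kh_k(p(t))-\ip{p(t)}{x(t)}+2\tau\sum_i\gamma_i(t).
\]
The last term contributes at most $C\tau$ to $\calM$.

For $t\ge T$, the numbers of tasks of each type that are present but not old are independent Poisson variables, with means $r\lambda_kE[\min\{S_k,T\}]$. Replacing $\rho_k$ by $\lambda_kE[\min\{S_k,T\}]$ costs at most $\psi(T)$, and so does removing the old tasks from $x(t)$. By Lemma \ref{lem:poisson}, replacing the truncated loads by the actual counts divided by $r$ costs at most $C(rT)^{2/3}/r\le CT\tau$. Therefore,
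\begin{equation}
\label{eq:dual}
\calM[u^*-u(x)]\le2\psi(T)+CT\tau+\calM\Big[\frac1r\sum\big(h_k(p(t))-\ip{p(t)}a\big)\Big],
\end{equation}
where the sum runs over the tasks that are present but not old, and $k$ and $a$ denote their types and options.

The summands are non-negative, so we may extend the sum to all arrivals in $(t-T,t]$. Consider an arrival in $(t-j\tau,t-j\tau+\tau]$, where $1\le j\le T/\tau$. By \eqref{eq:regret}, its summand is at most
\[
\tau+2\tau\ip{\gamma(t-j\tau)}{b_k}+2\sum_ib_k(i)\,\big|u_i'(\bar x_i(t))-u_i'(\bar x_i(t-j\tau))\big| .
\]
Thus, by Lemma \ref{lem:slow}, the last term of \eqref{eq:dual} is at most
\[
\sum_{j=1}^{T/\tau}\tau\big(\tau+2\tau\|\gamma\|^2+2\|\gamma\|\,\|p-p_{-j\tau}\|\big)\le\frac{CT^2}{\sqrt{\log r}} .\qedhere
\]
\end{proof}

\section{Applications}
\label{sec:applications}

We close with two consequences of Theorem \ref{thm:main} for models that have hard capacities or non-smooth utilities.

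\subsection{Loss networks}

Suppose that pool $i$ has $\lceil rc_i\rceil$ servers, with $c_i>0$, and that each type may use a given set of pools. Least ratio routing selects a compatible pool that minimizes $X_i/(rc_i)$, and rejects the task if this minimum is at least one. Its asymptotic optimality for exponential holding times is due to \cite{AH}.

\begin{corollary}
For all type-dependent service time distributions with finite means, the long-run mean number of tasks in service under least ratio routing is within $O(\sqrt r)$ of the maximum over all policies.
\end{corollary}

\begin{proof}
Represent rejection by the option $0$. The policy is then nearly greedy for $u(x)=\sum_i(x_i-x_i^2/(2c_i))$, so it carries at least $r\sum_ix_i^*-O(\sqrt r)$ tasks by Theorem \ref{thm:main}(a).

Let $\mathcal I:=\{i:x_i^*<c_i\}$, and let $\mathcal K$ be the set of types that are compatible with some pool in $\mathcal I$. The pools in $\mathcal I$ are exactly those with $p_i^*>0$, so an optimal assignment places all the load of $\mathcal K$ on $\mathcal I$. Hence $\sum_ix_i^*\ge\sum_{i\notin\mathcal I}c_i+\sum_{k\in\mathcal K}\rho_k$. On the other hand, no policy has more than $\sum_{i\notin\mathcal I}\lceil rc_i\rceil+\sum_{k\in\mathcal K}N_k$ tasks in service.
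\end{proof}

\subsection{Server pools of fixed size}
\label{sub:fixed}

Consider now the regime of \cite{GBL}, with several types. Class $i$ consists of $r\alpha_i$ pools, each with a concave utility $g_i$ defined on the non-negative integers, and each type may use a given set of classes. As in \cite{GBL}, the marginal utilities $\Delta_{ij}:=g_i(j)-g_i(j-1)$ are bounded. We normalize so that $|\Delta_{ij}|\le1$ and $g_i(0)=0$.

Interpolate $g_i$ linearly, and let $g^*$ be the maximum of $\sum_i\alpha_ig_i(x_i/\alpha_i)$ over the feasible class loads $x$. By Jensen's inequality, $rg^*$ bounds the long-run mean utility of every policy.

\subsubsection{Suboptimality of JLMU}

Take classes $0,1,2$ with $\alpha_i=1$ and
\[
g_0(j)=3\min\{j,1\},\qquad g_1(j)=j,\qquad g_2(j)=2j .
\]
Type $k\in\{1,2\}$ has arrival rate $r$, exponential service times with mean one, and access to classes $0$ and $k$. Under JLMU, class $0$ is an Erlang loss system with $r$ servers and offered load $2r$. In the limit half of each type overflows, so the utility divided by $r$ tends to $3+\frac12+1=\frac92$. Reserving class $0$ for type $1$ gives $5$ instead.

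\subsubsection{A smoothed policy}

\begin{corollary}
For every $\epsilon\in(0,1/2]$ and $\rho_{\max}>0$ there is a policy, independent of the arrival rates and service time distributions, whose long-run mean utility is at least $r(g^*-3\epsilon\bar\rho)-O(\sqrt r)$ whenever $\bar\rho\le\rho_{\max}$.
\end{corollary}

\begin{proof}
Choose $J$ with $J\alpha_i\ge2\rho_{\max}$ for all $i$, and give each pool $J$ numbered slots. The $j$th slots of the pools of class $i$ form a resource $(i,j)$, available to the types that may use class $i$. Take a smooth function $\varphi$ with $\varphi(0)=0$, $\varphi'>0$, $\varphi''>0$, $\varphi'(1-\epsilon)\le\epsilon$ and $\varphi'(1)>3$. Apply JLMU to these resources, with
\[
u(x):=\sum_{i,j}\big[\Delta_{ij}x_{ij}-\alpha_i\varphi(x_{ij}/\alpha_i)\big].
\]
A task sent to $(i,j)$ takes a free slot of that resource. If there is none, it joins any pool of class $i$ without a slot, and is still counted in $X_{ij}$.

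Each class has a resource with $x^*_{ij}\le\alpha_i/2$, where the partial derivative of $u$ is at least $-2$. At a resource with $x^*_{ij}\ge\alpha_i$, it would be less than $-2$. The first-order condition therefore implies $x^*_{ij}<\alpha_i$ for all $i$ and $j$. By \eqref{eq:rare}, the long-run mean number of tasks without a slot is $O(1)$.

By concavity of $g_i$, the true utility is at least $\sum_{i,j}\Delta_{ij}X_{ij}$ minus twice the number of tasks without a slot. By Theorem \ref{thm:main}(a), its long-run mean is thus at least
\[
r\sum_{i,j}\Delta_{ij}x^*_{ij}-O(\sqrt r)\ge ru^*-O(\sqrt r).
\]

To bound $u^*$, take class loads that attain $g^*$ and fill the resources of each class in order. Scale this allocation by $1-\epsilon$, and put the removed mass back in the same class without exceeding $(1-\epsilon)\alpha_i$ on any resource. The choice of $J$ makes this possible. The linear part of $u$ is then at least $g^*-2\epsilon\bar\rho$, and the penalty is at most $\epsilon\bar\rho$.
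\end{proof}

\appendix

\section{Auxiliary results}
\label{app}

\begin{lemma}
\label{lem:extend}
Let $f_0:\R^d\to\R$ be $C^2$ with a positive definite Hessian, and let $R>0$. For some $\kappa$, there is a $\kappa$-regular function that equals a positive multiple of $f_0$ on $\{|x|\le R\}$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and compactly supported, with $\chi=1$ on $\{|x|\le2R\}$. Let $\omega$ be a smooth function that vanishes on $[0,R]$, with $0\le\omega''\le1$ and $\omega''=1$ on $[3R/2,\infty)$. The Hessian of $\omega(|x|)$ has eigenvalues in $[0,1]$, and these are at least $1/4$ for $|x|\ge2R$. For a large constant $A$, the Hessian of $\chi f_0+A\,\omega(|\cdot|)$ is therefore bounded and uniformly positive definite. A multiple of this function has the required properties.
\end{proof}

\begin{lemma}
\label{lem:poisson}
Suppose that all options have $\ell_1$ norm at most one. Let $Z_1,\dots,Z_K$ be independent Poisson variables with total mean at most $ds$, where $s\ge1$. Then, for an absolute constant $C$,
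\[
E\sup_{p\in[-1,1]^d}\Big|\sum_k\big(Z_k-E[Z_k]\big)h_k(p)\Big|\le Cds^{2/3}.
\]
\end{lemma}

\begin{proof}
Denote the sum by $\Sigma(p)$. On the cube, each $h_k$ is bounded by one and is $1$-Lipschitz for the supremum norm. The cube has a $(1/s)$-net with at most $(2s)^d$ points, and restricting $p$ to this net changes the expectation by at most $2d$. For $|\theta|\le1$,
\[
\log E\big[e^{\theta\Sigma(p)}\big]=\sum_kE[Z_k]\big(e^{\theta h_k(p)}-1-\theta h_k(p)\big)\le\theta^2ds .
\]
By Jensen's inequality, the expected maximum of $|\Sigma|$ over the net is at most $\theta^{-1}\log(2(2s)^d)+\theta ds$ for $\theta\in(0,1]$. Taking $\theta=s^{-1/2}$ bounds this by $d\sqrt s\,(1+\log(4s))$, which proves the claim.
\end{proof}

\end{document}
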